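\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\AD}{\mathcal{A}_{|D|}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hN}{\widehat{N}}

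\title{A direct integration of the elliptic tangent bundle\\ and a corrected Hausdorff criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We integrate the elliptic tangent bundle of an arbitrary normal crossing elliptic divisor in one step, by a groupoid of linear maps between normal spaces. This gives a short proof of Wensink's integration theorem and of the sufficiency of his condition for a Hausdorff integration. His condition is not necessary, as we show by a counterexample in $S^4$. We prove that it becomes necessary and sufficient when the manifold and the strata are replaced by their real oriented blow-ups.
\end{abstract}
\vskip12pt
\noindent
MSC classification 2020: 22A22, 58H05.\\
Subject classification: Lie groupoids.

\tableofcontents

\section{Introduction}
An elliptic divisor on a manifold $M$ is a codimension two subset $D$ together with an ideal that is locally generated by $|z_1\cdots z_k|^2$. The vector fields preserving this ideal are the sections of a Lie algebroid, the \emph{elliptic tangent bundle} $\AD$, which arose in generalised complex geometry \cite{CG18,CKW22}. It is integrable by a general theorem of Debord \cite{Deb01}. For applications, such as the pseudodifferential calculus of \cite{NWX99}, one also wants to write down an integration and to know whether it can be taken Hausdorff.

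Wensink \cite{Wen25} addressed both questions, building on work of Gualtieri, Li and Pym \cite{GL14,GLP18}. His main result has two parts. The first is an explicit construction of the final $s$-connected integration, with its orbits and isotropy \cite[Proposition 6.9, Corollary 6.10]{Wen25}. It runs through four cases, using iterated blow-ups over tubular neighbourhoods, quotients of coverings and an induction by pushouts. The second part \cite[Theorem 6.12]{Wen25} states that a Hausdorff integration exists if and only if, for every stratum $N$ of $D$,
\begin{equation}\label{W}\tag{W}
\ker\big(\pi_1(N)\to\pi_1(M)\big)\subseteq\ker(\varphi_N)\,.
\end{equation}
Here $\varphi_N$ records how a loop in $N$ permutes the local branches of $D$ and changes their coorientations.

We give a one-step proof of the first part in full generality (Theorem \ref{Integration} and Proposition \ref{Properties}), and we prove that \eqref{W} is sufficient (Corollary \ref{Sufficient}). \emph{The necessity of \eqref{W} cannot be proved, because it is false}: it fails for a Klein bottle linked with a sphere in $S^4$ (Example \ref{Counterexample}). In its place we prove (Theorem \ref{Hausdorff}) that a Hausdorff integration exists if and only if, for every stratum $N$,
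\begin{equation}\label{H}\tag{H}
\ker\big(\pi_1(\hN)\to\pi_1(\hM)\big)\subseteq\ker(\varphi_N\circ\beta_*)\,,
\end{equation}
where $\beta:\hM\to M$ is the real oriented blow-up along $D$ and $\hN=\beta^{-1}(N)$. As $\hM\simeq M\setminus D$, the relevant group is that of the complement of the divisor.

The simplification comes from describing the arrows intrinsically, as linear maps between normal spaces. The multiplication is then composition of linear maps, and there are no local groupoids to glue. Neither tubular neighbourhoods nor a distinction of cases enter the proofs, and they use no result of \cite{Wen25} and no general integrability theorem.

Several ideas come from earlier work. Our groupoid is the codimension two version of Monthubert's groupoid of a manifold with corners \cite{Mon99,Mon03}, and its charts are the blow-up charts of \cite{GLP18,Wen25}. Hausdorff integrations were studied through closed normal subgroupoids and fundamental groups by Gualtieri and Li \cite{GL14}, for log tangent bundles, and through vanishing cycles by del Hoyo and L\'opez Garcia \cite{HL21}. Kirchhoff-Lukat \cite{Kir19} used the real oriented blow-up of smooth elliptic divisors. The necessity of \eqref{H} is implicit in the first step of Wensink's argument, see Remark \ref{Gap}.\\

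\noindent The paper has four further chapters.

In Chapter \ref{prel}, we fix notation and compare normal crossing charts.

In Chapter \ref{Construction}, we construct the elliptic groupoid.

In Chapter \ref{Existence}, we prove the Hausdorff criterion.

In Chapter \ref{Comparison}, we give the counterexamples and identify the property that \eqref{W} does characterise.

\section{Preliminaries on elliptic divisors and integrations}\label{prel}
Throughout, $M$ is a connected $n$-manifold without boundary, not necessarily compact.

\begin{definition}[Elliptic tangent bundle]
A \emph{normal crossing elliptic divisor} is an ideal sheaf in $C^\infty(-;\R)$, with zero set $D$, such that $M$ is covered by charts $(x,z):U\to\R^{n-2k}\times\CC^k$ in which the ideal is generated by $|z_1\cdots z_k|^2$. The vector fields preserving the ideal are the sections of the \emph{elliptic tangent bundle} $\AD$ \cite{CG18,CKW22}. Writing $z_j=r_je^{i\theta_j}$, it has the local frame
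\begin{equation}\label{frame}
\partial_{x_1},\dots,\partial_{x_{n-2k}},\quad r_1\partial_{r_1},\partial_{\theta_1},\dots,r_k\partial_{r_k},\partial_{\theta_k}\,.
\end{equation}
\end{definition}

A \emph{chart} of $M$ will always be of this kind, and we often denote it by $z$ alone. It is \emph{centred} at $p$ if all its coordinates vanish at $p$. The next lemma is a local form of the correspondence between cooriented elliptic divisors and complex divisors \cite{CG18,CKW22}. We include a direct proof.

\begin{lemma}\label{Change}
Let $z$ and $z'$ be charts around $p$, with $z'_i(p)=0$. Then near $p$ we have $z'_i=uz_j$ or $z'_i=u\bar z_j$, for some $j$ and some smooth, nowhere vanishing complex function $u$.
\end{lemma}
\begin{proof}
Put $f=z'_i$ and let $B$ be a small connected neighbourhood of $p$ in $\{f=0\}$. The finitely many closed sets $B\cap\{z_j=0\}$ cover $B$, so their interiors in $B$ have dense union. Hence the closed sets $\{q\in B: z_j(q)=0,\ T_qB=\ker dz_j\}$ cover $B$. They are disjoint, so one of them is all of $B$. Thus $\{f=0\}=\{z_j=0\}$ near $p$, for some $j$.

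Write $\zeta=z_j$, let $y$ denote all other coordinates of that chart, and work on a product of balls. By \eqref{frame} for the chart $z'$, every section of $\AD$ sends $f$ to a smooth multiple of $f$. In particular,
$$r_j\partial_{r_j}f=af\,,\qquad \partial_{\theta_j}f=bf$$
with $a,b$ smooth. Let $L=c_1(y)\zeta+c_2(y)\bar\zeta$ be the linear part of $f$ in $\zeta$, which is nonzero for every $y$. Taking linear parts in the first equation gives $a(y,0)=1$. In the second it gives $ic_1=b(y,0)c_1$ and $-ic_2=b(y,0)c_2$, so $c_1c_2=0$. Near $p$, therefore, $L$ is a nonvanishing multiple of $\zeta$ or of $\bar\zeta$.

The function $F(\tau)=f(y,\tau\zeta)/\tau$ satisfies $F(0)=L$ and $F'=cF$, where $c=(a(y,\tau\zeta)-1)/\tau$ is smooth in $(y,\zeta,\tau)$. Hence $f=F(1)=L\exp\int_0^1c\,d\tau$.
\end{proof}

Let $D[k]$ be the codimension $2k$ submanifold of points at which exactly $k$ of the $z_j$ vanish. A \emph{stratum} is a connected component of some $D[k]$, including $D[0]=M\setminus D$. For $p\in D[k]$, put $\nu_p=T_pM/T_pD[k]$. The groups
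$$W_k=(\Z/2)^k\rtimes\Sigma_k\,,\qquad \Gamma_k=(\CC^*)^k\rtimes W_k$$
act on $\CC^k$, where $W_k$ conjugates and permutes the coordinates and $(\CC^*)^k$ rescales them.

A \emph{normal frame} at $p$ is an isomorphism $dz:\nu_p\to\CC^k$ given by a chart centred at $p$. Since $\Gamma_k$ takes charts to charts, Lemma \ref{Change} shows that the normal frames form a principal $\Gamma_k$-bundle over $D[k]$. Its quotient by $(\CC^*)^k$ is the $W_k$-bundle of orderings and coorientations of the local branches of $D$.

\begin{definition}[Twist group, {\cite{Wen25}}]
For a stratum $N\subseteq D[k]$, let $\varphi_N:\pi_1(N)\to W_k$ be the monodromy of this $W_k$-bundle, computed in a normal frame at the base point. Its image $T_N$ is the \emph{twist group}. We call a loop in $N$ \emph{twisting} if its monodromy is nontrivial.
\end{definition}

The space of arrows of a Lie groupoid may be non-Hausdorff, but the base and the $s$-fibres are Hausdorff. Morphisms of integrations induce the identity on the Lie algebroid. We use the following standard facts, see \cite[Section 6.3]{MM03} and \cite[Sections 2 and 4]{HL21}.
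\begin{enumerate}
\item[(L1)] An integrable Lie algebroid has an $s$-simply connected integration $\tG$, with a unique morphism to any integration $\cH$. This morphism is a local diffeomorphism. If $\cH$ is $s$-connected, it is a surjective covering map on each $s$-fibre.
\item[(L2)] A Lie groupoid is Hausdorff if and only if its units form a closed subset.
\item[(L3)] Let $\cC\subseteq\tG$ be a closed, embedded, normal subgroupoid that contains all units and consists of isotropy arrows. If $s:\cC\to M$ is a local diffeomorphism, then $\tG/\cC$ is a Hausdorff integration.
\end{enumerate}

\section{Integration: the elliptic groupoid}\label{Construction}
Define a groupoid $\cE\rightrightarrows M$ as follows. There are arrows from $q$ to $p$ only if both points lie in the same $D[k]$, and then
$$\mathrm{Hom}_{\cE}(q,p):=\{g:\nu_q\to\nu_p\text{ linear}:\ g\text{ is given in normal frames by an element of }\Gamma_k\}\,.$$
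Multiplication is composition. Over $M\setminus D$ the normal spaces are zero, and we get the pair groupoid.

For two charts $(x,z)$ on $U$ and $(y,w)$ on $V$, each with $k$ complex coordinates, put
$$\Omega(z,w):=\{(p,q,\lambda)\in U\times V\times(\CC^*)^k:\ z_j(p)=\lambda_jw_j(q)\text{ for all }j\}\,.$$
The coordinates $(x(p),q,\lambda)$ identify this with an open subset of $\R^{n-2k}\times V\times(\CC^*)^k$. A point $(p,q,\lambda)$ determines the arrow $g:\nu_q\to\nu_p$ with
\begin{equation}\label{arrow}
dz_j\circ g=\lambda_j\,dw_j\qquad\text{for all $j$ such that }w_j(q)=0\,.
\end{equation}
The remaining $\lambda_j$ equal $z_j(p)/w_j(q)$, so the arrow determines the point. We may thus regard $\Omega(z,w)$ as a subset of $\cE$.

\begin{theorem}[Integration by normal isomorphisms]\label{Integration}
The sets $\Omega(z,w)$ form an atlas that makes $\cE$ a Lie groupoid integrating $\AD$.
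\end{theorem}
\begin{proof}
For each $k$, cover $D[k]$ by countably many charts with $k$ complex coordinates and add their $W_k$-translates. The resulting countably many sets $\Omega(z,w)$ already cover $\cE$.

Suppose that an arrow $g$ from $q_0$ to $p_0$, with $p_0,q_0\in D[m]$, lies in both $\Omega(z,w)$ and $\Omega(z',w')$. Applying the same element of $W_k$ to $z$, $w$ and $\lambda$ only reparametrises $\Omega(z,w)$, and likewise for $\Omega(z',w')$. By Lemma \ref{Change} we may therefore assume that, in all four charts, the complex coordinates vanishing at $p_0$ or $q_0$ are the first $m$, and that $w'_j=v_jw_j$ near $q_0$ for $j\leq m$. By \eqref{arrow}, $dz'_j$ is then a complex multiple of $dz_j$ on $\nu_{p_0}$. So the same lemma gives $z'_j=u_jz_j$ near $p_0$ for $j\le m$. For $(p,q,\lambda)\in\Omega(z,w)$ near $g$, set
$$\lambda'_j=\frac{u_j(p)}{v_j(q)}\,\lambda_j\quad(j\leq m)\,,\qquad \lambda'_j=\frac{z'_j(p)}{w'_j(q)}\quad(j>m)\,.$$
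Then $(p,q,\lambda')$ lies in $\Omega(z',w')$. It represents the same arrow, because $dz'_j=u_j\,dz_j$ where $z_j=0$ and $dw'_j=v_j\,dw_j$ where $w_j=0$. Hence the overlaps are open and the transition maps are smooth.

The source $s(p,q,\lambda)=q$ is a submersion. Its fibre over a point of $D[k]$ is a copy of the normal frame bundle of $D[k]$, so it is Hausdorff. Units, inverses and products are given by
\begin{gather*}
1_p=(p,p,1)\in\Omega(z,z)\,,\qquad (p,q,\lambda)^{-1}=(q,p,\lambda^{-1})\in\Omega(w,z)\,,\\
(p,q,\lambda)\cdot(q,q',\mu)=(p,q',\lambda\mu)\in\Omega(z,w')\,,
\end{gather*}
where $(p,q,\lambda)\in\Omega(z,w)$ and $(q,q',\mu)\in\Omega(w,w')$. Every composable pair lies in such a pair of charts, so all structure maps are smooth.

Finally, on $\Omega(z,z)$ the target map is $(x,q,\lambda)\mapsto(x,\lambda z(q))$. Along the units, $dt$ sends the frame $\partial_{x_i},\partial_{\mathrm{Re}\lambda_j},\partial_{\mathrm{Im}\lambda_j}$ of $\ker(ds)$ to \eqref{frame}. As the anchor preserves brackets, the Lie algebroid of $\cE$ is $\AD$.
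\end{proof}

\begin{definition}[Elliptic groupoid]
The \emph{elliptic groupoid} $\cG$ is the $s$-connected component of $\cE$. We write $h:\tG\to\cG$ for the morphism from the $s$-simply connected integration.
\end{definition}

A chart $(x,z)$ centred at $p\in D[k]$ identifies the isotropy of $\cE$ at $p$ with $\Gamma_k$, and $s^{-1}(p)$ with the normal frame bundle. So if $g(\tau)$ is a path in $s^{-1}(p)$ from $1_p$ to $g\in\Gamma_k$, the definition of monodromy says that
\begin{equation}\label{twisting}
\text{the loop }t(g(\tau))\text{ is twisting}\iff g\notin(\CC^*)^k\,.
\end{equation}
The two factors of $\Gamma_k$ behave in opposite ways with respect to limits of units.

\begin{lemma}\label{Limits}
In this chart, let $q_\varepsilon\in M\setminus D$ be the point $x=0$, $z=(\varepsilon,\dots,\varepsilon)$, for small $\varepsilon>0$.
\begin{enumerate}
\item If $g\in(\CC^*)^k$ is a limit of units of $\cE$, then $g=1_p$.
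\item Every $\sigma\in W_k$ is a limit of the units $1_{q_\varepsilon}$ as $\varepsilon\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, $g$ lies in the open set $\Omega(z,z)$, in which the units form the closed subset $\{(q,q,1):q\in U\}$. In the second, $\sigma$ fixes $(\varepsilon,\dots,\varepsilon)$, so in $\Omega(z,\sigma z)$ we have $1_{q_\varepsilon}=(q_\varepsilon,q_\varepsilon,1)\to(p,p,1)=\sigma$.
\end{proof}

\begin{proposition}\label{Properties}
For any normal crossing elliptic divisor:
\begin{enumerate}
\item The orbits of $\cG$ are the strata;
\item The isotropy group at a point of a stratum $N\subseteq D[k]$ is $(\CC^*)^k\rtimes T_N$;
\item $\cG$ is Hausdorff exactly when all $T_N$ are trivial;
\item Every $s$-connected integration $\cH$ of $\AD$ has a unique morphism to $\cG$, and it is surjective.
\end{enumerate}
\end{proposition}
\begin{proof}
An $s$-fibre of $\cG$ is a connected component of the normal frame bundle of a stratum, which gives (1) and (2). A limit of units is an isotropy arrow, so (3) follows from (2), Lemma \ref{Limits} and (L2).

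For (4), we first observe that a smooth local section $b$ of $\cE$ with $s\circ b=t\circ b=\id$ consists of units. Indeed, near any $p$ we have $b(q)=(q,q,\lambda(q))\in\Omega(z,w)$, for suitable charts centred at $p$. Differentiating $z=\lambda w$ at $p$ gives $dz=\lambda(p)\,dw$, so $b(p)=1_p$ by \eqref{arrow}.

Now let $f:\tG\to\cH$ be the surjective local diffeomorphism of (L1), and let $f(a)$ be a unit. Lifting the unit section of $\cH$, we get a local section $b$ through $a$ with $s\circ b=t\circ b=\id$. By the observation applied to $h\circ b$, the arrow $h(a)$ is a unit. So $h$ descends to a surjective morphism $\cH\to\cG$. It is unique because its composite with $f$ has to be $h$.
\end{proof}

\begin{remark}
By (4), $\cG$ is canonically isomorphic to the elliptic groupoid of \cite{Wen25}, which is the holonomy groupoid of \cite{Deb01}.
\end{remark}

\section{Existence of Hausdorff integrations}\label{Existence}
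For $p\in D[k]$, the normal frames split $\nu_p$ into $k$ unordered planes. A point of the \emph{real oriented blow-up} $\hM$ is a point $p\in M$ together with a ray in each of these planes. Let $\beta:\hM\to M$ be the projection. Over a chart,
$$\beta^{-1}(U)=\{(p,\omega)\in U\times(S^1)^k:\ z_j(p)=|z_j(p)|\,\omega_j\text{ for all }j\}\,,$$
which is an open subset of $\R^{n-2k}\times[0,\infty)^k\times(S^1)^k$. Replacing $z_j$ by $uz_j$ multiplies $\omega_j$ by $u/|u|$, so by Lemma \ref{Change} these descriptions define a topology on $\hM$. The map $\beta$ is proper, and $\hN:=\beta^{-1}(N)$ is a torus bundle over each stratum $N$. Moreover, $\hM$ is a topological manifold with boundary whose interior is $M\setminus D$, so $M\setminus D\hookrightarrow\hM$ is a homotopy equivalence. For smooth $D$, one may think of $\hM$ as the exterior of $D$, and of the $\hN$ with $N\subseteq D$ as its boundary components.

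\begin{theorem}[Hausdorff criterion]\label{Hausdorff}
A Hausdorff integration of $\AD$ exists if and only if \eqref{H} holds for every stratum $N$. Equivalently, no loop in any $\hN$ that is contractible in $\hM$ projects to a twisting loop.
\end{theorem}

The link with groupoids is that arrows of $\cE$ take rays to rays, so $\cE$ acts on $\hM$. The action is continuous, since in charts it reads $(p,q,\lambda)\cdot(q,\omega)=(p,(\lambda_j\omega_j/|\lambda_j|)_j)$. Given $a\in\tG$ and $\xi\in\beta^{-1}(s(a))$, choose a path $a(\tau)$ from the unit to $a$ inside the $s$-fibre, and define a path in $\hM$ by
$$\ell(a,\xi):\ \tau\mapsto h(a(\tau))\cdot\xi\,.$$
It is well defined up to homotopy relative to the endpoints, as the $s$-fibres are simply connected. Over $M\setminus D$, the groupoid $\tG$ is the fundamental groupoid $\Pi_1(M\setminus D)$, and $\ell(a,s(a))$ is a path representing $a$.

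\begin{lemma}\label{Loops}
Let $a_m\in\pi_1(M\setminus D,q_m)$, and suppose that $a_m\to a$ in $\tG$ and $q_m\to\xi$ in $\hM$. Then $\ell(a,\xi)$ is a loop, and for large $m$ it is freely homotopic in $\hM$ to $a_m$.
\end{lemma}
\begin{proof}
Call an arrow good if, on some neighbourhood of it, the paths $a(\tau)$ can be chosen continuously in $(a,\tau)$. Cover $\tG$ by products of balls on which $s$ is a projection. Straight segments show that units are good. Appending straight segments shows that if one point of a fibre of such a projection is good, then all its points are. Since the $s$-fibres are connected, every arrow is good.

With such a choice near $a$, the loops $\ell(a_m,q_m)$ converge uniformly to $\ell(a,\xi)$. The limit is thus a loop, and it is homotopic to all loops sufficiently close to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hausdorff}]
\emph{Necessity.} Let $\cH$ be a Hausdorff integration, which we may take $s$-connected. Let $\xi(\tau)$ be a loop in $\hN$ that is contractible in $\hM$, based at a point $\xi$ over $p$. Choose a chart centred at $p$ in which $\xi$ has $\omega=(1,\dots,1)$.

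The map $g\mapsto g\cdot\xi$, from $s^{-1}(p)\subseteq\cE$ to $\beta^{-1}(D[k])$, is a principal bundle whose group is the stabiliser $(\R_{>0})^k\rtimes W_k$ of $\xi$. So $\xi(\tau)=g(\tau)\cdot\xi$ for a path $g(\tau)$ starting at $1_p$. After multiplying on the right by a path in $(\R_{>0})^k$, we may assume that it ends at some $\sigma\in W_k$. Lift it to a path in $\tG$ starting at $1_p$, and let $a$ be the endpoint. Then $h(a)=\sigma$, and $\ell(a,\xi)$ is the given loop.

Lemma \ref{Limits}(2) provides points $q_m\in M\setminus D$ with $q_m\to\xi$ and $1_{q_m}\to\sigma$. As $h$ is a local diffeomorphism, there are $a_m\to a$ with $h(a_m)=1_{q_m}$. By Lemma \ref{Loops}, for large $m$ the loop $a_m$ is contractible in $\hM$, hence in $M\setminus D$, so $a_m$ is a unit. The image of $a$ in $\cH$ is therefore a limit of units, and is itself a unit by (L2). Since $h$ factors through $\cH$ by Proposition \ref{Properties}(4), we get $\sigma=1$. By \eqref{twisting}, the loop $\beta(\xi(\tau))=t(g(\tau))$ is not twisting.

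\medskip
\emph{Sufficiency.} Assume \eqref{H}, and let $\cC$ be the closure of the units in $\tG$. We show that (L3) applies to $\cC$.

Let $a\in\cC$. It is an isotropy arrow at a point $p$ of some stratum $N$, and $1_{q_m}\to a$ for some $q_m\in M\setminus D$. As $\beta$ is proper, we may assume that $q_m\to\xi$ in $\hM$. The loop $\ell(a,\xi)$ lies in $\hN$, and it is contractible in $\hM$ by Lemma \ref{Loops}. By \eqref{H} and \eqref{twisting}, $h(a)\in(\CC^*)^k$. Being a limit of units, $h(a)$ is a unit by Lemma \ref{Limits}(1). Thus $\cC\subseteq\ker(h)$.

Since $h$ is a local diffeomorphism, $\ker(h)$ is embedded and $s:\ker(h)\to M$ is a local diffeomorphism. Let $b:U\to\ker(h)$ be its local section through $a$, over a small coordinate ball $U$, so that $U\setminus D$ is connected. The set $b(U)$ is open in $\ker(h)$, so it contains $1_{q_m}$ for large $m$. Over $U\setminus D$, both $b$ and the unit section lift the diagonal to the covering $\Pi_1(M\setminus D)\to(M\setminus D)^2$. They agree at $q_m$, hence on all of $U\setminus D$. By density, $b(U)\subseteq\cC$.

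This shows that $\cC$ is open in $\ker(h)$. It also shows that $\cC$ is exactly the set of values of smooth local sections of $s$ that equal the unit section away from $D$. Such sections are preserved by products, by inverses and by conjugation with local bisections. So $\cC$ is a normal subgroupoid, and $\tG/\cC$ is a Hausdorff integration by (L3).
\end{proof}

\begin{corollary}\label{Sufficient}
If \eqref{W} holds for every stratum, then $\AD$ has a Hausdorff integration.
\end{corollary}
\begin{proof}
A loop that is contractible in $\hM$ projects to a loop that is contractible in $M$, so \eqref{W} implies \eqref{H}.
\end{proof}

For smooth $D$, \cite[Theorem 5.5]{Wen25} uses a homological condition instead: the coorientation character $H_1(D;\Z)\to\Z/2$ should factor through the image of $H_1(D;\Z)$ in $H_1(M;\Z)$. This implies \eqref{W}, so it is sufficient as well.

\section{Hausdorff integrations and coverings of $M$}\label{Comparison}
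If $M$ is simply connected and $D$ is smooth and not coorientable, then \eqref{W} fails, and so does the homological condition. The following examples therefore disprove the necessity statements of both \cite[Theorem 5.5]{Wen25} and \cite[Theorem 6.12]{Wen25}. In each, the ideal is generated near $D$ by the squared distance to $D$.

\begin{example}\label{Counterexample}
Let $S\subseteq S^4$ be an unknotted two-sphere, and identify $S^4\setminus S$ with $S^1\times\CC\times\R$. Consider the Klein bottle
$$K=\{(e^{i\theta},\,e^{i\theta/2}\sin\alpha,\,\cos\alpha):\theta,\alpha\in\R\}\,,$$
traced out by a circle that makes a half turn as it travels around $S^1$. Put $D=K\sqcup S$. A loop in $K$ is twisting exactly when it reverses the orientation of $K$, that is, when it winds an odd number of times around $S^1$. A push-off of such a loop is not contractible in $S^4\setminus S$, so it is not contractible in $S^4\setminus D$ either. The sphere $S$ has no twisting loops. Hence \eqref{H} holds, and $\AD$ has a Hausdorff integration.

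One can also see this without Theorem \ref{Hausdorff}. In the connected double cover $P\to S^4\setminus S$, the preimage of $K$ is a coorientable torus. So the elliptic groupoid of $P$ is Hausdorff, and its quotient by $\Z/2$ is a Hausdorff integration over $S^4\setminus S$. On a neighbourhood $S\times\CC$ of $S$ that misses $K$, take the product of the pair groupoid of $S$ with the action groupoid of $\CC^*$ on $\CC$, where $\mu\cdot z=\mu^2z$. Over $S\times\CC^*$, both groupoids restrict to the gauge groupoid of $P$, so they glue to an integration over $S^4$. Its units are closed in each of the two open pieces, so it is Hausdorff.
\end{example}

\begin{example}
The divisor can also be taken connected. Yoshikawa \cite{Yos98} proved that every positive even integer is the order in $\pi_1(S^4\setminus K)$ of the meridian $\mu$ of some smoothly embedded Klein bottle $K\subseteq S^4$. Take $D=K$ with $\mu$ of order four. If $\gamma\in\pi_1(\widehat K)$ projects to a twisting loop, it reverses the circle fibre, so $\gamma\mu\gamma^{-1}=\mu^{-1}$. Since $\mu\neq\mu^{-1}$ in $\pi_1(S^4\setminus K)$, the image of $\gamma$ there is nontrivial. Again \eqref{H} holds.
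\end{example}

\begin{remark}\label{Gap}
The necessity proofs in \cite{Wen25} begin by showing that, for a tubular neighbourhood $U$ of a stratum, the monodromy descends to the image of $\pi_1(U\setminus D)$ in $\pi_1(M\setminus D)$. This amounts to \eqref{H}. They then pass to the image in $H_1(M\setminus D;\Z)$ or in $\pi_1(M)$. That is the step which fails, since the monodromy need not descend any further.
\end{remark}

In Example \ref{Counterexample}, the meridian of $S$ is a nontrivial arrow of the Hausdorff integration, although it bounds a disc in $M$. If such arrows are excluded, the original criterion becomes correct.

\begin{proposition}
Condition \eqref{W} holds for every stratum if and only if $\AD$ has a Hausdorff integration $\cH$ for which the morphism $\Pi_1(M\setminus D)\subseteq\tG\to\cH$ sends every loop that is contractible in $M$ to a unit.
\end{proposition}
\begin{proof}
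Let $\cH$ be such an integration, and take a loop in $N$ that is contractible in $M$. It lifts to a loop in $\hN$, because the fibres of $\beta$ are connected. Construct $\sigma$, $a$ and $a_m$ from this lift as in the proof of Theorem \ref{Hausdorff}. By Lemma \ref{Loops}, for large $m$ the loop $a_m$ is contractible in $M$, so it maps to a unit of $\cH$. As before, $\sigma=1$ and the loop is not twisting.

For the converse we use the covering construction of \cite{Wen25}. By \eqref{W}, the pulled back divisor $D'$ on the universal cover $M'$ of $M$ has no twisting loops. Its elliptic groupoid is thus Hausdorff, by Proposition \ref{Properties}(3). The deck group acts on this groupoid by automorphisms, freely and properly, and the quotient is a Hausdorff integration of $\AD$. Its $s$-fibres over $M\setminus D$ are copies of the covering $M'\setminus D'\to M\setminus D$, to which loops that are contractible in $M$ lift as loops.
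\end{proof}

\end{document}
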